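\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\ret}{\widetilde\tau_{\{x_0,G\}}}

\title{Exponential hitting times without reversibility:\\ the exact error and the extremal laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the hitting time $\tau$ of a set $G$ by a finite Markov chain started from a reference state or, more generally, from a reference measure. We assume only that from every state the chain reaches the reference or $G$ in mean time at most $\rho\,\E\tau$. We obtain results of three kinds.
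(1) For every $\rho>0$ we compute the largest possible Kolmogorov distance between $\tau/\E\tau$ and the exponential law. For $\rho\le1$ it equals $1-(\rho/e)^\rho$. We also solve this problem for starting points in the basin of attraction of a reference state.
(2) We identify the least and the most variable laws of $\tau/\E\tau$ in the convex order. This gives the exact range of the variance and of the rate of decay of the tail.
(3) Under the recurrence hypothesis of Fernandez, Manzo, Nardi and Scoppola, we replace their error of order $\sqrt{\max\{\epsilon,r\}}$ by $\min_k(k\epsilon+r^k)$, which is asymptotically sharp, constant included. For reversible chains the logarithm in (1) disappears, and the worst error is asymptotically $2\rho$.
\end{abstract}

\section{Introduction}

A chain trapped in a metastable well falls back to the bottom many times before it escapes. Each fall erases the past, so the escape time is nearly exponential. The quality of the approximation is governed by the ratio between the time needed to fall back and the time needed to escape. In this paper we determine exactly how bad the approximation can be for a given value of this ratio.

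\subsection{First hitting: known results}

The renewal mechanism just described is classical in reliability theory \cite{Sol,Kei}. Error bounds for the resulting geometric sums are given in \cite{Br,Kal}. Pek\"oz and R\"ollin \cite{PR} obtain general bounds by coupling a random variable with its equilibrium distribution.

For a chain started at stationarity, the natural small parameter is the ratio $\eta$ of a mixing or relaxation time to the mean hitting time. Aldous \cite{Al} proved an error of order $\eta\log(1/\eta)$ for general chains. Aldous and Brown \cite{AB} proved the bound $\eta/(1+\eta)$ for reversible ones; see \cite{BHT} for a recent refinement. Rare sets for non-reversible chains are also treated in \cite{BLM}.

Our starting point is the main theorem of Fernandez, Manzo, Nardi and Scoppola \cite[Theorem 2.3]{FMNS}, which uses neither reversibility nor the invariant measure. Let $T$ be the mean hitting time of $G$ from a state $x_0$. Their hypothesis $Rec(R,r)$ asks that from every state the chain visit $\{x_0\}\cup G$ within time $R$, except with probability at most $r$. If $\epsilon=R/T$ and $r$ are small enough, they conclude that
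\begin{equation}\label{old}
\bigl|\P_{x_0}(\tau_G>tT)-e^{-t}\bigr|\le C\,e^{-(1-\kappa)t},
\end{equation}
where the proof gives $C$ and $\kappa$ of order $\sqrt{\max\{\epsilon,r\}}$. A similar bound holds in the basin of attraction of $x_0$. They also show that, asymptotically, their hypothesis is equivalent to a comparison of mean times, which they call $Hp.B$.

Later work relaxed recurrence to a single point. Conditioned, quasi-stationary and restricted measures are compared in \cite{FMNSS}. Manzo and Scoppola \cite{MS} give a representation formula, with error estimates, through strong times at which the chain reaches the quasi-stationary measure. To our knowledge, none of these works determines the worst case under a recurrence hypothesis.

\subsection{Goal of the paper}

Our first goal is to solve the extremal problem behind \eqref{old} for every value of the ratio $\rho$ of the two mean times. The worst Kolmogorov distance is $1-(\rho/e)^\rho\sim\rho\log(1/\rho)$ in the metastable regime, and there are two further regimes for $\rho>1$. For a reference point, a bound of this order is within reach of the methods of \cite{Br,PR}, and long runs in coin tossing are a familiar source of such logarithms (see the examples in \cite{PR}). What is new is the exact value.

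Our second goal is to find extremal \emph{laws}. We show that two explicit distributions bound every normalized hitting time in the convex order. The lower one is a shifted waiting time for a gap in a Poisson process.

Both results hold when the chain recurs to an arbitrary reference measure. We reach that measure by a stopping rule, as in \cite{LW}. In contrast with \cite{MS}, the stopping time need not be independent of the position reached. There is then no renewal structure, and we use instead the classical maximum principle for the Green function. The comparison with the equilibrium distribution is borrowed from \cite{Br,PR}, and Lemma \ref{lkol} is a real-variable argument in the spirit of \cite{Da,BK}.

Section 2 states the results and Section 3 contains the key lemmas. Section 4 proves the general bounds. Section 5 treats the hypothesis $Rec(R,r)$ and reversible chains, and gives the examples that prove optimality.

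\section{Results}

\subsection{Models and notation}

Let $(X_n)$ be an irreducible discrete time Markov chain with transition matrix $P$ on a finite set $\cX$. Fix a non-empty set $G\subsetneq\cX$, and put $D=\cX\setminus G$. For $A\subset\cX$ let
\[
\tau_A=\min\{n\ge0:X_n\in A\},\qquad \widetilde\tau_A=\min\{n\ge1:X_n\in A\}.
\]
We write $\tau=\tau_G$, and $\{x_0,G\}$ for $\{x_0\}\cup G$. A \emph{reference pair} $(\nu,G)$ consists of $G$ and a probability measure $\nu$ on $D$. If $\nu$ is the point mass at $x_0$, we write $(x_0,G)$ and call $x_0$ a \emph{reference point}. We set
\[
T=\E_\nu\tau,\qquad u(t)=\P_\nu(\tau>tT),\qquad \Delta=\sup_{t\ge0}\,|u(t)-e^{-t}|.
\]
As in \cite{FMNS}, the basin of attraction of a reference point is
\[
B(x_0,r_0)=\{z:\P_z(\tau_{x_0}<\tau)>1-r_0\},\qquad r_0\in(0,1).
\]

\subsection{General results on exponential behavior}

\begin{definition}\label{dmrec}
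Let $\rho>0$. The pair $(\nu,G)$ satisfies the mean recurrence condition $MRec(\rho)$ if, for every $x\in D$, the chain started at $x$ has a possibly randomized stopping time $\sigma$ such that $1\le\sigma\le\tau$,
\[
\E_x\sigma\le\rho T,\qquad\text{and}\qquad \P_x(\sigma<\tau,\,X_\sigma=y)=c(x)\,\nu(y)\quad(y\in D),
\]
where $c(x):=\P_x(\sigma<\tau)$.
\end{definition}

For a reference point we always take the smallest admissible time, $\sigma=\ret$. The condition then reads
\[
\max_{x\in D}\E_x\ret\le\rho T .
\]
It holds with $\rho=\rho_B+1/T$, where $\rho_B=\max_x\E_x\tau_{\{x_0,G\}}/T$ is the parameter of $Hp.B$ in \cite{FMNS}. Define
\[
L=L(\rho)=\begin{cases}\rho\log(e/\rho),&\rho\le1,\\ 1,&\rho\ge1.\end{cases}
\]

\begin{theorem}\label{tmain}
Let $(\nu,G)$ satisfy $MRec(\rho)$, with any $\rho>0$.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{main1}
\Delta\le\max\Bigl\{1-e^{-L},\frac{\rho}{1+\rho}\Bigr\}=
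\begin{cases}
1-(\rho/e)^\rho,&0<\rho\le1,\\
1-1/e,&1\le\rho\le e-1,\\
\rho/(1+\rho),&\rho\ge e-1.
\end{cases}
\end{equation}
\item[(ii)] If the reference is a point $x_0$ and $z\in B(x_0,r_0)$, then
\begin{equation}\label{main2}
\sup_{t\ge0}\bigl|\P_z(\tau>tT)-e^{-t}\bigr|\le\max\Bigl\{1-e^{-L-\rho},\frac{\rho+r_0}{1+\rho}\Bigr\}.
\end{equation}
\item[(iii)] Both bounds are exact. For every $\rho>0$ and $r_0\in(0,1)$, each right-hand side is the supremum of the left-hand side over the chains with a reference point satisfying $MRec(\rho)$ (and, in \eqref{main2}, over $z\in B(x_0,r_0)$).
\end{itemize}
\end{theorem}

We now introduce two random variables of mean one. The variable $Y^+_\rho$ is zero with probability $\rho/(1+\rho)$, and is otherwise exponential with mean $1+\rho$. For $\rho\ge1$ let $Y^-_\rho=1$. For $\rho<1$ put
\[
\delta=\rho\log(1/\rho)=L-\rho .
\]
Take independent exponential variables $E_1,E_2,\dots$ of mean $\rho$, let $N=\min\{i:E_i>\delta\}$, and set
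\[
Y^-_\rho=L+\sum_{i<N}E_i .
\]
Thus $Y_\rho^--\rho$ is the time at which a Poisson process of rate $1/\rho$ first completes a gap of length $\delta$.

\begin{theorem}\label{tcx}
If $(\nu,G)$ satisfies $MRec(\rho)$, then for every convex function $\varphi:\mathbb R\to\mathbb R$,
\begin{equation}\label{cx}
\E\,\varphi(Y^-_\rho)\le\E_\nu\,\varphi(\tau/T)\le\E\,\varphi(Y^+_\rho).
\end{equation}
For every $\rho>0$, each of $Y^\pm_\rho$ is a limit in law of $\tau/T$ along chains with a reference point satisfying $MRec(\rho)$.
\end{theorem}

For $\rho<1$ the function
\begin{equation}\label{defM}
M(s)=\int_0^\delta e^{sw}\,e^{-w/\rho}\,\frac{dw}{\rho}
\end{equation}
is increasing and unbounded, and $M(0)=1-\rho$. Let $\theta>0$ be the solution of $M(\theta)=1$. Evaluating the integral gives $e^{\theta\delta}=\theta$. So $\theta$ is the root other than $1/\rho$ of $\theta^{1/\theta}=\rho^{-\rho}$, except that $\theta=e$ when $\rho=1/e$. As $\rho\to0$ we have $\theta=1+\delta+O(\delta^2)$.

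\begin{corollary}\label{ctail}
If $(\nu,G)$ satisfies $MRec(\rho)$ with $\rho<1$, then
\[
1-2\delta-\rho^2\le\operatorname{Var}_\nu(\tau/T)\le1+2\rho
\]
and, for all $t\ge0$,
\[
\frac{e^{-\theta t}}{1+\rho}\le\P_\nu(\tau>tT)\le\frac{e^{-t/(1+\rho)}}{1-L}.
\]
For every $\rho<1$, the two variance bounds and the two exponents are optimal.
\end{corollary}

\subsection{Comparison with other hypotheses}

In this subsection the reference is a point. Given an integer $R\ge1$ and $r\in(0,1)$, we say that $Rec^+(R,r)$ holds if
\[
\max_{x\in D}\P_x(\ret>R)\le r .
\]
This differs from the hypothesis of \cite{FMNS} by one time step: $Rec(R,r)$ implies $Rec^+(R+1,r)$, which implies $Rec(R+1,r)$. Put
\[
\epsilon=R/T,\qquad \Lambda=\Lambda(\epsilon,r)=\min_{k=0,1,2,\dots}\,(k\epsilon+r^k)\le\epsilon+r .
\]

\begin{theorem}\label{trec}
Let $(x_0,G)$ satisfy $Rec^+(R,r)$, with $\Lambda<1$.
\begin{itemize}
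\item[(i)] We have $\Delta\le1-e^{-\Lambda}\le\Lambda$.
\item[(ii)] If $\Lambda\le1/2$ and $z\in B(x_0,r_0)$, then for all $t\ge0$,
\[
\bigl|\P_z(\tau>tT)-e^{-t}\bigr|\le\bigl[r_0+4\Lambda(1+t)\bigr]\,e^{-(1-\Lambda)t}.
\]
For $z=x_0$ the term $r_0$ can be omitted.
\item[(iii)] For all $R,\epsilon,r$ with $\Lambda<1$, there is a chain satisfying $Rec^+(R,r)$ with $T=R/\epsilon$ and
\[
\Delta\ge\Lambda\Bigl(1-\frac1{\log(1/\Lambda)}-2\Lambda\Bigr).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{trev}
If the chain is reversible and $(x_0,G)$ satisfies $MRec(\rho)$, then
\[
\Delta\le1-e^{-2\rho-1/T}.
\]
The constant $2$ is optimal: there are reversible chains with $\rho\to0$, $1/T=o(\rho)$ and $\Delta\ge(2-o(1))\rho$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item[(a)] For $2\Lambda\le\kappa<1$ we have $1+t\le(2/\kappa)e^{\kappa t/2}$. Hence Theorem \ref{trec}(ii) gives \eqref{old} for every such $\kappa$, with $C=8\Lambda/\kappa$.
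\item[(b)] The error $r$ need not be small. For fixed $r$ and $\epsilon\to0$ we have $\Lambda\sim\epsilon\log(1/\epsilon)/\log(1/r)$.
\item[(c)] Theorems \ref{tmain} and \ref{trev} show that dropping reversibility costs a factor $(\frac12+o(1))\log(1/\rho)$ in the worst case.
\item[(d)] Theorems \ref{tmain} and \ref{tcx} are exact for all values of the parameters. Theorems \ref{trec} and \ref{trev} are shown to be sharp only to leading order. We prove \eqref{main2} only for a reference point.
\end{itemize}
\end{remarks}

\section{Key Lemmas}

Throughout this section $(\nu,G)$ satisfies $MRec(\rho)$, and $m:=\rho T\ge1$. For a function $f$ on $D$ put
\[
Kf(x)=\E_x\sum_{n<\tau}f(X_n),\qquad Hf(x)=\E_x\sum_{n<\sigma}f(X_n),\qquad \gamma(f)=\nu(Kf).
\]
The measure $\gamma$ has mass $T$. The measure $H(x,\cdot)$ has mass at most $m$, and $H(x,x)\ge1$. The strong Markov property at time $\sigma$ gives
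\begin{equation}\label{split}
Kf(x)=Hf(x)+c(x)\,\gamma(f).
\end{equation}
We also use
\[
v_n(x)=\P_x(\tau>n),\qquad a_n=\nu(v_n),\qquad d_n=v_n-v_{n+1}\ge0 .
\]
By the Markov property, $Kd_n=v_n$. Therefore
\begin{equation}\label{ident}
\gamma(d_n)=a_n,\qquad \gamma(v_n)=\sum_{k\ge n}a_k=\E_\nu(\tau-n)^+,\qquad Hd_n=v_n-a_n\,c .
\end{equation}
Since $\sigma\ge1$, the strong Markov property also gives
\begin{equation}\label{restart}
v_{n+1}(x)\ge c(x)\,a_n .
\end{equation}

\begin{lemma}\label{lmax}
If $f\ge0$ and $f\not\equiv0$, there is $x\in D$ such that $f(x)>0$ and
\[
(1-c(x))\,\gamma(f)\le Hf(x).
\]
\end{lemma}

\begin{proof}
Let $A=\{f>0\}$ and let $x$ maximize $Kf$ on $A$. Then
$\gamma(f)=\E_\nu[Kf(X_{\tau_A});\,\tau_A<\tau]\le Kf(x)$. Now use \eqref{split}.
\end{proof}

Besides $\rho$, the error depends on the parameter
\[
\lambda:=\gamma(1-c)/T\in[0,1].
\]
For a reference point, $\lambda T$ is the mean duration of the last excursion, from the last visit to $x_0$ until the arrival in $G$. The next lemma shows where the logarithm comes from.

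\begin{lemma}\label{llambda}
We have $\lambda\le L(\rho)$.
\end{lemma}

\begin{proof}
Let $0<s<1$ and $A_s=\{1-c>s\}$. If $A_s$ is not empty, Lemma \ref{lmax} applied to its indicator gives $s\,\gamma(A_s)\le m$. Hence
\[
\lambda=\int_0^1\frac{\gamma(A_s)}{T}\,ds\le\int_0^1\min\{1,\rho/s\}\,ds=L(\rho).\qedhere
\]
\end{proof}

Let
\[
U(t)=\int_t^\infty u(s)\,ds=\E_\nu(\tau/T-t)^+ .
\]
Then $U(0)=1$, $U'=-u$ almost everywhere, and $U(t)\ge1-t$. For an exponential variable one would have $U=u$. The next lemma controls the ratio of these two functions.

\begin{lemma}\label{lmrl}
For all $t\ge0$,
\begin{equation}\label{mrl}
(1-\lambda)\,u(t)\le U(t)\le(1+\rho)\,u(t).
\end{equation}
Consequently $U(t)\le e^{-t/(1+\rho)}$ and, if $\lambda<1$,
\begin{equation}\label{tails}
\frac{e^{-t/(1-\lambda)}}{1+\rho}\le u(t)\le\frac{e^{-t/(1+\rho)}}{1-\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=\lfloor tT\rfloor$, so that $u(t)=a_n$. By \eqref{split} with $f=1$, we have $\E_x\tau\le m+T$ for all $x\in D$. Therefore
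\[
TU(t)\le\E_\nu(\tau-n)^+=\E_\nu[\E_{X_n}\tau;\,\tau>n]\le(m+T)\,a_n .
\]
On the other hand, \eqref{ident} and \eqref{restart} give
\[
TU(t)\ge\gamma(v_{n+1})\ge\gamma(c)\,a_n=(1-\lambda)Ta_n .
\]
This proves \eqref{mrl}. Integrating these differential inequalities gives $U(t)\le e^{-t/(1+\rho)}$ and, if $\lambda<1$, $U(t)\ge e^{-t/(1-\lambda)}$. A second use of \eqref{mrl} gives \eqref{tails}.
\end{proof}

\begin{lemma}\label{lkol}
Let $t\ge0$.
\begin{itemize}
\item[(a)] If $\ell\ge\max\{\lambda,\rho\}$, or if $\ell=1$, then $u(t)-e^{-t}\le1-e^{-\ell}$.
\item[(b)] If $0\le q\le1$, then
$\displaystyle e^{-t}-q\,u(t)\le\max\Bigl\{1-\frac{q}{1+\rho},\frac{\lambda}{1+\lambda}\Bigr\}$.
\end{itemize}
In particular,
\begin{equation}\label{general}
\Delta\le1-e^{-\max\{\lambda,\rho\}} .
\end{equation}
\end{lemma}

\begin{proof}
(a) The claim is trivial for $t\le\ell$, so let $t=\ell+s$ with $s>0$. If $\ell=1$, use Markov's inequality $u(t)\le1/t$ and the fact that $1/t-e^{-t}$ is decreasing.

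Now let $\ell\ge\max\{\lambda,\rho\}$. For $0\le w\le t$, Lemma \ref{lmrl} and the monotonicity of $u$ give
\[
e^{-w/(1+\ell)}\ge U(w)\ge U(t)+(t-w)\,u(t)\ge(1+s-w)\,u(t).
\]
Choosing $w=(s-\ell)^+$, we obtain
\[
u(\ell+s)\le\psi(s):=\begin{cases}(1+s)^{-1},&s\le\ell,\\ (1+\ell)^{-1}e^{-(s-\ell)/(1+\ell)},&s\ge\ell.\end{cases}
\]
For $s\le\ell$ we have $-\psi'(s)=(1+s)^{-2}\ge e^{-2s}\ge e^{-\ell-s}$. For $s\ge\ell$ we have $-\psi'(s)\ge e^{-2\ell}e^{-(s-\ell)}=e^{-\ell-s}$. Since $\psi(0)=1$, integration gives $\psi(s)\le1-e^{-\ell}+e^{-\ell-s}$.

(b) By \eqref{mrl}, $u\le U+\lambda$. Hence $e^t(U(t)+\lambda)$ is non-decreasing, and $U(t)\ge(1+\lambda)e^{-t}-\lambda$. With $y=e^{-t}$, the upper bound in \eqref{mrl} gives
\[
e^{-t}-q\,u(t)\le y-\frac{q}{1+\rho}\bigl((1+\lambda)y-\lambda\bigr)^+ .
\]
The right-hand side is piecewise affine in $y\in[0,1]$. Its values at the points $0$, $\lambda/(1+\lambda)$ and $1$ are $0$, $\lambda/(1+\lambda)$ and $1-q/(1+\rho)$.

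Finally, \eqref{general} follows from (a), from (b) with $q=1$, and from $x/(1+x)\le1-e^{-x}$ for $x\ge0$.
\end{proof}

These estimates suffice for Theorem \ref{tmain}. The lower bound in \eqref{cx} needs a time-dependent use of the maximum principle. For $b\ge0$ define
\[
J_n(b)=\gamma\bigl((b-v_n)^+\bigr).
\]
This function of $b$ is convex and non-decreasing, and $J_n(0)=0$.

\begin{lemma}\label{lstep}
If $0\le b\le a_n$ and $0\le\beta\le(a_n-b)/m$, then
\[
J_{n+1}(b+\beta)\le J_n(b)+a_n .
\]
\end{lemma}

\begin{proof}
Let $f=(b+\beta-v_{n+1})^+-(b-v_n)^+$, so that $0\le f\le\beta+d_n$. We must show that $\gamma(f)\le a_n$, and we may assume $f\not\equiv0$. Take $x$ from Lemma \ref{lmax}. Since $f(x)>0$ and $m\ge1$,
\[
v_{n+1}(x)<b+\beta\le a_n,\qquad f(x)\le b+\beta-v_{n+1}(x).
\]
The first inequality and \eqref{restart} show that $c(x)<1$.

Removing a unit mass at $x$ from $H(x,\cdot)$ leaves a non-negative measure of mass at most $m-1$. We bound $f$ by $\beta+d_n$ against this measure and use \eqref{ident}:
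\begin{align*}
(1-c(x))\,\gamma(f)\le Hf(x)&\le f(x)+(m-1)\beta+Hd_n(x)-d_n(x)\\
&=f(x)+(m-1)\beta+v_{n+1}(x)-c(x)a_n\\
&\le b+m\beta-c(x)a_n\\
&\le(1-c(x))\,a_n .
\end{align*}
Dividing by $1-c(x)$ ends the proof.
\end{proof}

\begin{lemma}\label{lsmooth}
For all $0\le t_0\le t$,
\[
\int_{t_0}^t u(w)\,e^{-(t-w)/\rho}\,\frac{dw}{\rho}\le U(t_0).
\]
\end{lemma}

\begin{proof}
We work in the original time units. Put $a(s)=a_{\lfloor s\rfloor}$, $s_0=t_0T$ and
\[
b(s)=\int_{s_0}^s a(w)\,e^{-(s-w)/m}\,\frac{dw}{m}.
\]
We must prove that $Tb(s)\le\int_{s_0}^\infty a(w)\,dw$ for all $s\ge s_0$.

Let $n_0=\lfloor s_0\rfloor+1$. The function $b$ is non-decreasing on $[s_0,n_0]$, and for integers $n\ge n_0$,
\begin{equation}\label{filter}
b(s)=a_n+(b(n)-a_n)\,e^{-(s-n)/m},\qquad n\le s\le n+1 .
\end{equation}
Let $n_1\le\infty$ be the first integer $n\ge n_0$ with $b(n)>a_n$. By \eqref{filter} and the monotonicity of $(a_n)$, the function $b$ is non-decreasing up to $n_1$ and non-increasing afterwards. It is therefore enough to bound $b(n)$ for integers $n_0\le n\le n_1$. For these we claim that
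\begin{equation}\label{claim}
J_n(b(n))\le\int_{s_0}^n a(w)\,dw .
\end{equation}

Let $\eta=n_0-s_0\in(0,1]$. Then $b(n_0)\le\eta\,a_{n_0-1}/m$. Convexity and Lemma \ref{lstep} with $b=0$ give
\[
J_{n_0}(b(n_0))\le\eta\,J_{n_0}(a_{n_0-1}/m)\le\eta\,a_{n_0-1},
\]
which is \eqref{claim} for $n=n_0$. For $n_0\le n<n_1$, the increment
\[
b(n+1)-b(n)=(1-e^{-1/m})(a_n-b(n))
\]
lies in $[0,(a_n-b(n))/m]$. So Lemma \ref{lstep} provides the induction step.

Finally, by \eqref{ident},
\[
J_n(b(n))\ge Tb(n)-\gamma(v_n)=Tb(n)-\int_n^\infty a(w)\,dw .
\]
Together with \eqref{claim}, this is the required bound.
\end{proof}

\begin{corollary}\label{ccomp}
Let $\rho<1$ and $t_1\ge\delta$. Let $V$ be a bounded continuous function on $[0,\infty)$ such that $V\le U$ on $[0,t_1]$ and
\begin{equation}\label{renewal}
V(t)=\int_0^\delta V(t-s)\,e^{-s/\rho}\,\frac{ds}{\rho}\qquad(t>t_1).
\end{equation}
Then $V\le U$ on $[0,\infty)$.
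\end{corollary}

\begin{proof}
Let $t\ge\delta$. Integrate by parts, use $e^{-\delta/\rho}=\rho$, and apply Lemma \ref{lsmooth} with $t_0=t-\delta$:
\[
\int_0^\delta U(t-s)\,e^{-s/\rho}\,\frac{ds}{\rho}
=U(t)-\rho\,U(t-\delta)+\int_0^\delta u(t-s)\,e^{-s/\rho}\,ds\le U(t).
\]
Suppose that $S=\sup(V-U)>0$. The kernel in \eqref{renewal} has mass $1-\rho$, so $V-U\le(1-\rho)S$ on $(t_1,\infty)$. Since $V-U\le0$ on $[0,t_1]$, we get $S\le(1-\rho)S$, a contradiction.
\end{proof}

\section{Proofs on exponential behavior}

We prove here the inequalities. The statements on optimality are proved in Section \ref{sex}.

\subsection{Proof of Theorem \ref{tmain}}

\paragraph{Part (i).} By Lemma \ref{llambda}, $\lambda\le L$. Moreover $L\ge\rho$ if $\rho\le1$, and $L=1$ otherwise. So Lemma \ref{lkol}(a) applies with $\ell=L$ and gives
\begin{equation}\label{upper}
u(t)-e^{-t}\le1-e^{-L}.
\end{equation}
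Lemma \ref{lkol}(b) with $q=1$ bounds $e^{-t}-u(t)$ by the larger of $\rho/(1+\rho)$ and $\lambda/(1+\lambda)\le1-e^{-L}$. The three cases in \eqref{main1} follow by comparing the two terms of the maximum.

\paragraph{Part (ii).} Let $\zeta=\tau_{\{x_0,G\}}/T$, so that $\E_z\zeta\le\rho$. Extend $u$ by $1$ to negative arguments. The strong Markov property at $\tau_{\{x_0,G\}}$ gives
\begin{equation}\label{basin}
(1-r_0)\,u(t)\le\P_z(\tau>tT)\le\E_z\,u(t-\zeta).
\end{equation}
The left inequality and Lemma \ref{lkol}(b) with $q=1-r_0$ bound $e^{-t}-\P_z(\tau>tT)$ by the right-hand side of \eqref{main2}.

In the other direction the claim is trivial for $t\le L+\rho$. Let $t=L+s$ with $s>\rho$. By \eqref{upper}, $1-u(L+w)\ge e^{-L}(1-e^{-w})^+$ for every real $w$. By concavity of $w\mapsto1-e^{-w}$,
\[
(1-e^{-(s-\zeta)})^+\ge(1-\zeta/s)(1-e^{-s}),
\]
the case $\zeta>s$ being trivial. Hence
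\[
\P_z(\tau\le tT)\ge e^{-L}(s-\rho)\,\frac{1-e^{-s}}{s}\ge e^{-L}(e^{-\rho}-e^{-s}).
\]
The last step holds because the average of $e^{-w}$ over $[0,s]$ is at least its average over $[\rho,s]$. We conclude that $\P_z(\tau>tT)-e^{-t}\le1-e^{-L-\rho}$.\qed

\subsection{Proof of Theorem \ref{tcx} and Corollary \ref{ctail}}

For $\rho<1$, summing over the values of $N$ gives
\begin{equation}\label{mgf}
\E\,e^{sY^-_\rho}=\frac{\rho\,e^{sL}}{1-M(s)},\qquad s<\theta .
\end{equation}
We have $M'(0)=\rho(1-L)$ and $M''(0)=2\rho^2-\rho(\delta^2+2\delta\rho+2\rho^2)$. It follows that $Y^-_\rho$ has mean $1$ and variance $1-2\delta-\rho^2$. Clearly $Y^+_\rho$ has mean $1$ and variance $1+2\rho$.

The three variables in \eqref{cx} are non-negative and have the same mean. It is therefore enough to check \eqref{cx} for $\varphi(y)=(y-t)^+$ with $t\ge0$; see \cite[Theorem 3.A.1]{SS}. The upper bound is Lemma \ref{lmrl}, because $\E(Y^+_\rho-t)^+=e^{-t/(1+\rho)}$.

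For $\rho\ge1$ the lower bound is Jensen's inequality. For $\rho<1$ put $V(t)=\E(Y^-_\rho-t)^+$. Since $Y^-_\rho\ge L$, we have $V(t)=1-t\le U(t)$ on $[0,L]$. For $t>L$, condition on $E_1$. If $E_1>\delta$, then $Y^-_\rho=L<t$. Otherwise $Y^-_\rho$ is $E_1$ plus an independent copy of $Y_\rho^-$. Thus $V$ satisfies \eqref{renewal} with $t_1=L$, and Corollary \ref{ccomp} gives $V\le U$. This proves \eqref{cx}, and with it the variance bounds.

The upper tail bound in Corollary \ref{ctail} follows from \eqref{tails} and Lemma \ref{llambda}. For the lower one take $V(t)=e^{-\theta t}$, which satisfies \eqref{renewal} for $t>\delta$ because $M(\theta)=1$. From $e^{\theta\delta}=\theta$ we get
\[
1-\delta=1-\frac{\log\theta}{\theta}\ge\frac1\theta=e^{-\theta\delta}.
\]
By convexity, $e^{-\theta t}\le1-t\le U(t)$ on $[0,\delta]$. Corollary \ref{ccomp} gives $U(t)\ge e^{-\theta t}$ for all $t$, and we conclude by \eqref{mrl}.\qed

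\section{Proofs under the other hypotheses, and optimality}

From now on the reference is a point and $\sigma=\ret$. We write $p=\P_{x_0}(\sigma=\tau)$. Renewal at $x_0$ gives
\begin{equation}\label{wald}
T=\E_{x_0}\sigma/p .
\end{equation}

\subsection{Proof of Theorem \ref{trec}(i) and (ii)}

By the Markov property, $\P_x(\sigma>kR)\le r^k$ for all $x\in D$. Hence $\E_x\sigma\le R/(1-r)$, and $MRec(\rho)$ holds with $\rho=\epsilon/(1-r)$. Bernoulli's inequality gives
\[
k\epsilon+r^k\ge\min\{\rho,1\}\,\bigl(k(1-r)+r^k\bigr)\ge\min\{\rho,1\}.
\]
Since $\Lambda<1$, it follows that
\begin{equation}\label{rhoLambda}
\epsilon/(1-r)\le\Lambda .
\end{equation}
Let $\mu=\gamma/T$. By \eqref{ident}, $\P_\mu(\tau=n+1)=a_n/T\le1/T$. So for every $k\ge0$,
\[
\lambda=\P_\mu(\sigma=\tau)\le\P_\mu(\tau\le kR)+\P_\mu(\sigma>kR)\le k\epsilon+r^k .
\]
Thus $\max\{\lambda,\rho\}\le\Lambda$, and (i) follows from \eqref{general}.

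For (ii), let $\zeta$ be as in \eqref{basin}. The Markov property gives $\E_z(\zeta-s)^+\le\Lambda\,\P_z(\zeta>s)$ for $s\ge0$. Integrating this differential inequality, we get $\E_z(\zeta-s)^+\le\Lambda e^{-s/\Lambda}$. So for $0\le\alpha<1/\Lambda$,
\[
\E_z\,e^{\alpha\zeta}=1+\alpha\,\E_z\zeta+\alpha^2\int_0^\infty e^{\alpha s}\,\E_z(\zeta-s)^+\,ds\le\frac1{1-\alpha\Lambda}.
\]
Take $\alpha=1/(1+\Lambda)$. The upper bound in \eqref{tails} remains true for negative arguments, so \eqref{tails} and \eqref{basin} give
\[
\frac{1-r_0}{1+\Lambda}\,e^{-t/(1-\Lambda)}\le\P_z(\tau>tT)\le\frac{1+\Lambda}{1-\Lambda}\,e^{-t/(1+\Lambda)} .
\]
For $\Lambda\le1/2$ this implies
\[
-(r_0+\Lambda+2\Lambda t)\,e^{-t}\le\P_z(\tau>tT)-e^{-t}\le(4\Lambda+\Lambda t)\,e^{-(1-\Lambda)t}.
\]
For $z=x_0$ we can let $r_0\to0$.\qed

\subsection{Proof of the bound in Theorem \ref{trev}}

Let $\pi$ be the reversible measure, with scalar product $\langle\cdot,\cdot\rangle$, and let $h(x)=\P_x(\tau_{x_0}<\tau)$. Then $c=h$ on $D\setminus\{x_0\}$ and $c(x_0)=1-p$. By reversibility,
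\[
\gamma(x)=K(x_0,x)=\frac{\pi(x)}{\pi(x_0)}\,K(x,x_0)=\frac{\pi(x)\,h(x)}{\pi(x_0)\,p}.
\]
With $f=h(1-h)$ we obtain
\begin{equation}\label{tpt}
\lambda T=1+\frac{\pi(f)}{\pi(x_0)\,p},
\end{equation}
a form of the usual formula for the mean transition path time (see \cite{MSV}).

Let $g(x)=\E_x\tau_{\{x_0,G\}}\le\rho T$. Both $f$ and $g$ vanish on $\{x_0,G\}$. Outside this set we have $(I-P)g=1$ and, since $Ph=h$ there,
\[
(I-P)f(x)=\sum_yP(x,y)\,(h(y)-h(x))^2 .
\]
As $P$ is self-adjoint,
\begin{align*}
\pi(f)=\langle f,(I-P)g\rangle=\langle(I-P)f,g\rangle
&\le\rho T\sum_{x,y}\pi(x)P(x,y)(h(y)-h(x))^2\\
&=2\rho T\,\langle h,(I-P)h\rangle=2\rho T\,\pi(x_0)\,p .
\end{align*}
By \eqref{tpt}, $\lambda\le2\rho+1/T$, and \eqref{general} ends the proof.\qed

\subsection{Extremal examples}\label{sex}

In all the examples $x_0=0$ and $G$ is a single state. Unless stated otherwise, the chain moves from $G$ to $0$.

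\subsubsection{Run model (late arrival)}

Fix $\rho\le1$ and $n\ge2$, and let $k=\lceil n\log(1/\rho)\rceil$. The states are $0,1,\dots,k+n$, and $G=\{k+n\}$. From $i<k$ the chain moves to $0$ with probability $1/n$, and to $i+1$ otherwise. From $k\le i<k+n$ it moves to $i+1$.

Backward induction gives $\E_i\sigma=n$ for $i\le k$, and clearly $\E_i\sigma<n$ for $i>k$. Also $p=(1-1/n)^k\le\rho$. By \eqref{wald}, $T=n/p$, so $MRec(\rho)$ holds. As $n\to\infty$ we have $n/T=p\to\rho$ and $(k+n)/T\to L$. Since $\tau\ge k+n$,
\[
\liminf_{n\to\infty}\Delta\ge1-e^{-L}.
\]
For $\rho>1$ we use the chain with $k=0$, for which $\tau=T=n$. The same bound holds, and $\tau/T=Y^-_\rho$ for all $\rho\ge1$.

To treat \eqref{main2}, attach a deterministic path of $\lfloor\rho T\rfloor$ steps from a new state $z$ to $0$, and send $G$ to $z$. Then $MRec(\rho)$ still holds and $z$ lies in every basin. Starting from $z$ we have $\tau/T\ge L+\rho-o(1)$. So the left-hand side of \eqref{main2} is at least $1-e^{-L-\rho}-o(1)$.

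Finally, let $\rho<1$ and
\[
M_n(s)=\E_0[e^{s\sigma/T};\,\sigma<\tau]=\sum_{j=1}^k\frac1n\Bigl(1-\frac1n\Bigr)^{j-1}e^{sj/T}.
\]
These Riemann sums converge to $M(s)$. So for $s<\theta$ and $n$ large,
\[
\E_0\,e^{s\tau/T}=\frac{p\,e^{s(k+n)/T}}{1-M_n(s)},
\]
and this converges to \eqref{mgf}. Hence $\tau/T\to Y^-_\rho$ in law and with all moments. Since this expectation is finite for each $s<\theta$ and large $n$, the exponent $\theta$ in Corollary \ref{ctail} cannot be decreased.

\subsubsection{Loop model (early arrival)}

Fix $\rho>0$, put $p=\rho/(1+\rho)$ and let $n\ge1/p$. The states are $0,1,G$, and
\[
P(0,G)=p,\qquad P(0,1)=1-p,\qquad P(1,0)=1/n,\qquad P(1,1)=1-1/n .
\]
Then $\E_1\sigma=n$, $\E_0\sigma=1+(1-p)n\le n$ and $T=1/p+n/\rho$. So $MRec(\rho)$ holds. Since $\P_0(\tau=1)=p$ and $T\to\infty$, we get $\liminf\Delta\ge\rho/(1+\rho)$.

Now add a state $z$ with $P(z,G)=r'<r_0$ and $P(z,0)=1-r'$, and send $G$ to $z$. Then $z\in B(0,r_0)$ and $\P_z(\tau\le2)=(\rho+r')/(1+\rho)$. Let $n\to\infty$ and then $r'\uparrow r_0$. Together with the run model, this proves Theorem \ref{tmain}(iii).

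For $s<1/\rho$ we have $M_n(s)=\E_0[e^{s\sigma/T};\,\sigma<\tau]\to(1-p)/(1-\rho s)$. If $s<1/(1+\rho)$, this limit is less than one, and
\[
\E_0\,e^{s\tau/T}=\frac{p\,e^{s/T}}{1-M_n(s)}\longrightarrow\frac{1-\rho s}{1-(1+\rho)s}=\E\,e^{sY^+_\rho}.
\]
So $\tau/T\to Y^+_\rho$ in law and with all moments. If $1/(1+\rho)<s<1/\rho$, then $M_n(s)>1$ for large $n$, and $\E_0e^{s\tau/T}=\infty$. So the exponent $1/(1+\rho)$ cannot be increased. This completes the proofs of Theorem \ref{tcx} and Corollary \ref{ctail}.

\subsubsection{Block model (sharpness of $\Lambda$)}

Let $\Lambda(\epsilon,r)<1$ and $p=\epsilon/(1-r)$. By \eqref{rhoLambda}, $p\le\Lambda<1$. Choose $k\ge1$ with $r^k\le p<r^{k-1}$. The increments of $j\mapsto j\epsilon+r^j$ are $(1-r)(p-r^j)$, so $\Lambda=k\epsilon+r^k$.

First let $R=1$, and take the states $0,1,\dots,k,G$. From $j\le k$ the chain moves to $\min\{j+1,k\}$ with probability $r$. The remaining probability $1-r$ is assigned as follows:
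\begin{itemize}
\item to $0$, if $j<k-1$;
\item to $G$, if $j=k$;
\item if $j=k-1$, a part $(p-r^k)/r^{k-1}\le1-r$ to $G$, and the rest to $0$.
\end{itemize}
For general $R$, precede each of these moves by $R-1$ deterministic steps through new states.

Then $Rec^+(R,r)$ holds, $\E_0\sigma=R/(1-r)$ and $\P_0(\sigma=\tau)=(p-r^k)+r^k=p$. By \eqref{wald}, $T=R/\epsilon$. Moreover $\P_0(\tau<(k+1)R)=p-r^k$. Using $p-\epsilon=rp$ and $(k+1)\epsilon\le2\Lambda$, we obtain
\[
\Delta\ge1-e^{-(k+1)\epsilon}-(p-r^k)\ge\Lambda-rp-2\Lambda^2 .
\]
Since $r\log(1/r)\le1-r$ and $r^k\le p\le\Lambda$,
\[
\frac{rp}{\Lambda}\le\frac{r}{k(1-r)}\le\frac1{k\log(1/r)}\le\frac1{\log(1/\Lambda)} .
\]
This proves Theorem \ref{trec}(iii).

\subsubsection{Two-trap model (the reversible constant)}

For $n\ge2$ consider the birth-and-death chain on $0,1,2,G$ with
\[
P(0,1)=P(1,2)=P(2,1)=n^{-2},\qquad P(1,0)=P(2,G)=n^{-1},\qquad P(G,2)=1,
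\]
and with the remaining mass on the diagonal. It is reversible. We have $\E_1\sigma=\E_2\sigma=n$, $\E_0\sigma=1+1/n$ and $p=n^{-2}/(n+2)$. Hence $T\sim n^3$, and $MRec(\rho)$ holds with $\rho=n/T$.

Let $\xi$ have the law of $\sigma$ under $\P_0(\,\cdot\mid\sigma=\tau)$. A successful excursion contains a holding time at $1$ and a holding time at $2$. They are geometric with mean $n^2/(n+1)$, and are independent of the sequence of jumps. So for $k=\lfloor n^{3/2}\rfloor$ we have $\E(\xi\wedge k)\ge(2-o(1))n$.

Decomposing according to the last visit to $0$ gives
\[
\P_0(\tau\le k)\le p\sum_{i=1}^k\P(\xi\le i)\le p\,\bigl(k+1-\E(\xi\wedge k)\bigr).
\]
Since $\Delta\ge1-e^{-k/T}-\P_0(\tau\le k)$ and $pT=1+1/n$,
\[
T\Delta\ge k-\frac{k^2}{2T}-\Bigl(1+\frac1n\Bigr)\bigl(k+1-\E(\xi\wedge k)\bigr)\ge(2-o(1))\,n .
\]
Thus $\Delta\ge(2-o(1))\rho$, while $1/T=\rho/n$. This completes the proof of Theorem \ref{trev}.

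\end{document}
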